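\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\pr{{\operatorname{pr}}}
\def\tr{{\operatorname{tr}}}
\def\cov{{\operatorname{cov}}}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\HS{\mathrm{HS}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Gaussian correlation in the upper tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a Gaussian correlation inequality in which one of the two convex sets satisfies no symmetry or centering condition. There is an absolute constant $\alpha_0>0$ such that, in every dimension, every convex set of Gaussian probability at least $1-\alpha_0$ is nonnegatively correlated with every symmetric convex set. More generally, multiplying the Gaussian density by an even log-concave function and renormalizing cannot decrease the probability of such a set. This is a one-sided analogue of Royen's theorem. It implies that, at levels up to $\alpha_0$, one-sided and order-restricted tests with conservative Gaussian critical values remain valid after rerandomization by any symmetric convex balance criterion. Our $\alpha_0$ is very small. We conjecture, but do not prove, that it can be taken to be $1/2$.
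\end{abstract}

\section{Introduction}
\subsection{Royen's theorem and two-sided inference after rerandomization}

Rerandomized experiments discard treatment allocations whose covariates are poorly balanced \citep{mor12}. Suppose that, under complete randomization, the scaled estimation error and the scaled covariate imbalance converge jointly to a mean-zero Gaussian vector $(X,D)$. If an allocation is kept only when its imbalance lies in a convex set $\cL=-\cL$, the limit law of the error becomes that of $X$ given $D\in\cL$ \citep{li18,coh22}. This law is not Gaussian. Moreover, the covariance $\Sigma_X$ of $X$ can usually be estimated only through an upper bound $\Sigma_Y\succeq\Sigma_X$.

For two-sided tests, both complications can be ignored. Let $\gamma$ be the standard Gaussian measure on $\R^d$. The Gaussian correlation inequality, proved for slabs by \citet{kha67} and \citet{sid67} and in general by \citet{roy14}, states that
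\begin{align}\label{eq:gci}
\gamma(\K\cap\cL)\geq\gamma(\K)\gamma(\cL)
\end{align}
whenever $\K$ and $\cL$ are convex and symmetric about the origin. Let $Y\sim\mathcal N_d(0,\Sigma_Y)$. Together with the theorem of \citet{and55}, \eqref{eq:gci} gives
\begin{align}\label{eq:chain}
\pr(X\in\K\mid D\in\cL)\geq\pr(X\in\K)\geq\pr(Y\in\K)
\end{align}
for every symmetric convex acceptance region $\K$.

\subsection{Towards one-sided correlation}

Statistics such as $\max_i x_i$, or the norm of the projection onto a convex cone, have acceptance regions that are convex but not symmetric. \citet{fog26} proved that the second inequality in \eqref{eq:chain} holds for every closed convex $\K$ with $\pr(Y\in\K)\geq1/2$. In Anderson's theorem, therefore, large probability can take the place of symmetry. We ask whether it can do so in Royen's theorem.

The known nonsymmetric forms of \eqref{eq:gci} restrict the position of $\K$ or the shape of $\cL$. \citet{sza99} treated a slab and a convex body with matching Gaussian barycenters. \citet{nak25}, building on \citet{mil25}, proved \eqref{eq:gci} for any two convex sets with the same Gaussian barycenter; see \citet{mnt26} and \citet{amm26} for refinements. For symmetric $\cL$, this requires the barycenter of $\K$ to be zero, which excludes even a half-space. \citet{cor02} and \citet{lim10} took $\cL$ to be a Euclidean ball, and \citet{lim10} also treated ellipsoids when $\K$ is closed under coordinate projections. \citet{har04} compared expectations of convex functions, which does not order tail probabilities.

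For a general convex set with $\gamma(\K)=1-\alpha$, these results give only approximate comparisons. Royen's theorem applied to $\K\cap(-\K)$ bounds the conditional probability of $\K^c$ by $2\alpha$. The theorem of Nakamura and Tsuji gives a better bound, recorded in Proposition \ref{prop:explicit}, but that bound also exceeds $\alpha$ at every level. We show that the exact inequality holds at all levels below a universal threshold.

\section{Comparison under symmetric conditioning}

Call a probability measure on $\R^d$ \emph{strongly log-concave} if it has a log-concave density with respect to $\gamma$. All sets and functions below are Borel.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha_0\in(0,1/2)$ with the following property. For every $d$, every strongly log-concave $\mu$ on $\R^d$ that is symmetric about the origin, and every convex set $\K$,
\begin{align*}
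\gamma(\K)\geq1-\alpha_0\ \Rightarrow\ \mu(\K)\geq\gamma(\K).
\end{align*}
\end{theorem}

The proof is in \S\ref{sec:proof}. The inequality of Nakamura and Tsuji can be read as saying that $\mu(\K)\geq\int e^{\ell}d\mu$ for a suitable affine function $\ell$. This falls short because the exponential is convex and unbounded. We replace it by a profile that changes with the probability of $\K$: it is bounded and S-shaped when that probability is very close to one, and becomes exponential when the probability falls. The resulting lower bound is a submartingale under the stochastic localization of \citet{eld13}. The curvature needed to pay for the change of profile comes from the Ehrhard--Borell inequality, in the form used by \citet{fog26}.

Taking $\mu$ to be a conditioned Gaussian measure gives the correlation inequality.

\begin{corollary}\label{cor:gci}
Inequality \eqref{eq:gci} holds for every convex $\K$ with $\gamma(\K)\geq1-\alpha_0$ and every symmetric convex $\cL$. More generally, let $(X,D)$ be a mean-zero Gaussian vector, let $\cL$ be symmetric and convex with $\pr(D\in\cL)>0$, and let $Y\sim\mathcal N_d(0,\Sigma_Y)$ with $\Sigma_Y\succeq\Sigma_X$. Then \eqref{eq:chain} holds for every convex $\K$ with $\pr(Y\in\K)\geq1-\alpha_0$.
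\end{corollary}

In terms of test statistics, this reads as follows.

\begin{corollary}\label{cor:tail}
In the setting of Corollary \ref{cor:gci}, let $f:\R^d\to\R$ be quasiconvex. If $\pr\{f(Y)\geq a\}\leq\alpha_0$, then
\begin{align*}
\pr\{f(X)\geq a\mid D\in\cL\}\leq\pr\{f(Y)\geq a\}.
\end{align*}
\end{corollary}

Appendix \ref{app:examples} shows that $\alpha_0$ cannot exceed $1/2$, and that symmetry of $\mu$ cannot be weakened to $\mu$ having mean zero. We conjecture that Theorem \ref{thm:main} holds with $\alpha_0=1/2$. Our proof does not give this. Its constant is effective but far below conventional significance levels, and we have not computed it.

\section{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:gci}--\ref{cor:tail}}\label{sec:proof}
\subsection{Lemmas for Theorem \ref{thm:main}}

Write $\gamma_w=\mathcal N_d(w,I)$, $\mu(f)=\int f\,d\mu$, $z_\mu$ for the mean of $\mu$, and $M[v]=v^\T Mv$. The standard normal density and distribution function are $\phi$ and $\Phi$. We use three known results.

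\begin{itemize}
\item[(A)] If $f_1,f_2\geq0$ are log-concave and $\gamma_z\{f_i(y)(y-z)\}=0$ for $i=1,2$, then $\gamma_z(f_1f_2)\geq\gamma_z(f_1)\gamma_z(f_2)$. This is due to \citet{nak25}. In this form it is Theorem 1.9 of \citet{mnt26} with $h_1=f_1\otimes f_2$ and $h_2=1$.
\item[(B)] A probability measure with a log-concave density relative to $\mathcal N_d(w,\Sigma)$ has covariance at most $\Sigma$ \citep{bra76}. Applying this to exponential tilts shows that a strongly log-concave $\mu$ satisfies $\mu[\exp\{v^\T(y-z_\mu)\}]\leq e^{|v|^2/2}$.
\item[(C)] For convex $\K$, the function $w\mapsto\Phi^{-1}\{\gamma_w(\K)\}$ is concave \citep{ehr83,bor03}; see \citet[Lemma 3.1]{fog26}.
\end{itemize}

The proof has two parameters, $\eta\in(0,1/2]$ and $\delta>0$. Throughout, $\delta$ is taken below a sufficiently small absolute constant, and $\eta$ is fixed in Lemma \ref{lem:drift}. The letter $C$, and the constants implicit in $O(\cdot)$, $\asymp$ and the word ``bounded'', are absolute. In particular they do not depend on $d$, $\mu$, $\K$, $\eta$ or $\delta$. The set $\K\neq\R^d$ is closed and convex with nonempty interior, and
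\begin{align*}
q(w)=1-\gamma_w(\K).
\end{align*}

\begin{lemma}\label{lem:q}
We have $|\nabla q|\leq Cq^{3/4}$ and $\|\nabla^2q\|_{\HS}\leq(2q)^{1/2}$. Where $q\leq1-\Phi(1)$,
\begin{align*}
\nabla^2q\succeq\frac{\nabla q\,\nabla q^\T}{2q};
\end{align*}
that is, $q^{1/2}$ is convex there.
\end{lemma}

\begin{proof}
For a vector $v$ and a symmetric matrix $M$,
\begin{align*}
v^\T\nabla q=\int_{\K^c}v^\T(y-w)\,d\gamma_w,\qquad
\tr(M\nabla^2q)=\int_{\K^c}(M[y-w]-\tr M)\,d\gamma_w.
\end{align*}
H\"older's inequality gives the first two bounds. Write $q=1-\Phi(H)$, with $H$ concave by (C). Then
\begin{align*}
\nabla^2q=-\phi(H)\nabla^2H+\frac{H}{\phi(H)}\nabla q\,\nabla q^\T,
\end{align*}
and $q\geq H\phi(H)/(1+H^2)\geq\phi(H)/(2H)$ when $H\geq1$.
\end{proof}

We now define the profiles. For $\theta\in[-3/2,2]$ let
\begin{align*}
\pi_\theta(c)=\frac74\,e^c(1+e^c)^{\theta-1},\qquad F_\theta(x)=\int\Phi(x-c)\pi_\theta(c)\,dc.
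\end{align*}
Then $F_\theta$ is increasing in $x$ and in $\theta$, and $F_\theta'=\phi*\pi_\theta$. Its derivatives in $(x,\theta)$ of any fixed order are bounded by $Ce^{C|x|}$. Also
\begin{align*}
F_1(x)=\tfrac74e^{x+1/2},\qquad F_{-1}(0)=\tfrac78,\qquad F_\theta(\infty)\geq\tfrac76.
\end{align*}
The profile is selected by the function
\begin{align*}
\Theta(\rho)=1+\eta\log\frac{1-\rho+\delta_0}{\delta}\quad(\rho\leq1),\qquad\delta_0=\delta e^{-5/(2\eta)}.
\end{align*}
It is decreasing, with $\Theta(1)=-3/2$, and it satisfies
\begin{align}\label{eq:Theta}
|\Theta'(\rho)|\leq\frac{\eta}{1-\rho},\qquad0\leq\frac{\Theta''(\rho)}{\Theta'(\rho)}\leq\frac1{1-\rho}.
\end{align}

The next lemma constructs our lower bound $\rho$ for $\mu(\K)$. No symmetry is assumed.

\begin{lemma}\label{lem:model}
Let $\mu$ be strongly log-concave, with $q_0=q(z_\mu)<2\delta$. There are $w\in\R^d$, $\theta\in(-3/2,2)$ and $\ell(y)=a+b^\T(y-w)$ such that, with $m=F_\theta(\ell)$ and $\rho=\mu(m)$:
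\begin{itemize}
\item[(a)] $\gamma_w(m-1_\K)=0$ and $\gamma_w\{(m-1_\K)y\}=0$;
\item[(b)] the probability measures proportional to $F'_\theta(\ell)\mu$ and to $F'_\theta(\ell)\gamma_w$ have the same mean $z$;
\item[(c)] $\theta=\Theta(\rho)$.
\end{itemize}
Writing $q=q(w)$, the ratios $q/q_0$ and $(1-\rho)/q_0$ lie in $[2/3,3/2]$, and
\begin{align}\label{eq:sizes}
|a|\leq C,\qquad|b|\leq Cq^{3/4},\qquad|w-z_\mu|+|z-z_\mu|\leq C|b|.
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal B=\{(w,\theta):|w-z_\mu|\leq q_0^{1/2},\ -3/2\leq\theta\leq2\}$. Since $|\nabla q^{1/4}|\leq C$, we have $q(w)=q_0\{1+O(q_0^{1/4})\}$ on $\mathcal B$.

Fix $(w,\theta)\in\mathcal B$, and put $b=-\beta\nabla q(w)$ and $r=|\nabla q(w)|$. By Gaussian integration by parts, (a) holds if, for $\xi\sim\mathcal N(0,1)$,
\begin{align*}
E\{F_\theta(a+\beta r\xi)\}=1-q(w),\qquad\beta E\{F_\theta'(a+\beta r\xi)\}=1.
\end{align*}
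This system does not involve $d$ and is even in $r$. At $q=r=0$ it has the solution $a=F_\theta^{-1}(1)$, $\beta=1/F_\theta'(a)$, with nonsingular Jacobian. The implicit function theorem gives a solution $(a,\beta)$ that is a smooth function of $(q,r^2,\theta)$, with bounded first derivatives, $|a|\leq C$ and $\beta\asymp1$. By Lemma \ref{lem:q},
\begin{align*}
|b|\leq Cq_0^{3/4},\quad|\nabla_wa|+\|\nabla_wb\|\leq Cq_0^{1/2},\quad|\partial_\theta a|\leq C,\quad|\partial_\theta b|\leq C|b|.
\end{align*}

The normalized measure $F_\theta'(\ell)\gamma_w$ has mean $w+\chi b$, where $\chi=\gamma_w\{F''_\theta(\ell)\}/\gamma_w\{F'_\theta(\ell)\}$ is bounded. So (b) is the equation $w=P(w,\theta)$, where
\begin{align*}
P(w,\theta)=z_\mu+\frac{\cov_\mu\{F'_\theta(\ell),y\}}{\mu\{F'_\theta(\ell)\}}-\chi b.
\end{align*}
Let $\psi$ be a function whose first two derivatives are bounded by $Ce^{C|x|}$. Taylor's theorem and (B) give
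\begin{align}\label{eq:taylor}
\mu\{\psi(\ell)\}=\psi(a)+O(|b||w-z_\mu|+|b|^2),\qquad|\cov_\mu\{\psi(\ell),y\}|\leq C|b|,
\end{align}
and the same holds with $\gamma_w$ in place of $\mu$. By (a), $\rho=1-q(w)+(\mu-\gamma_w)(m)$ and $\partial_\theta\rho=(\mu-\gamma_w)(\partial_\theta m)$, and $\partial_\theta m$ has the form $\psi(\ell)$. Differentiating under the integral sign, we obtain on $\mathcal B$
\begin{align*}
|P-z_\mu|&\leq C|b|,&\|\nabla_wP\|&\leq Cq_0^{1/2},&|\partial_\theta P|&\leq Cq_0^{3/4},\\
|1-\rho-q(w)|&\leq Cq_0^{5/4},&|\nabla_w\rho|&\leq Cq_0^{1/2},&|\partial_\theta\rho|&\leq Cq_0^{5/4}.
\end{align*}
In particular $0<1-\rho\leq3\delta$ and $|\Theta'(\rho)|\leq C/q_0$. Hence $(w,\theta)\mapsto\{P,\Theta(\rho)\}$ maps $\mathcal B$ into its interior, and has Lipschitz constant at most $Cq_0^{1/8}<1$ in the norm $|w|+q_0^{5/8}|\theta|$. Its unique fixed point satisfies (a)--(c) and the stated estimates.
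\end{proof}

We always use the solution just constructed, and drop the subscript $\theta$. Put $R=\partial_\theta F$, $R_2=\partial_\theta^2F$ and $\bar y=y-z$. Inside integrals, $F$, $R$, $R_2$ and their derivatives are evaluated at $\ell(y)$. Define
\begin{align*}
Z=\mu(F'),\qquad Z_0=\gamma_w(F'),\qquad\Lambda=Z/Z_0,\qquad\sigma=\mu-\Lambda\gamma_w.
\end{align*}
Then $Z\asymp Z_0\asymp1$, $\Lambda=1+O(|b|^2)$ and $\nabla q(w)=-Z_0b$. By (b),
\begin{align}\label{eq:orth}
\sigma(F'u)=0\quad\text{for every affine function }u.
\end{align}
The next lemma controls the signed measure $\sigma$ by one positive semidefinite matrix. For a function $\omega$ on $\R$, write $\omega^*=(\phi*\omega)(\ell)$.

\begin{lemma}\label{lem:sigma}
Suppose $\theta\leq1$. There is a matrix $0\preceq\bar\Delta\preceq I$ with the following properties. Let $\bar k=\bar\Delta[b]$ and $N=\bar\Delta+\bar k\,bb^\T/|b|^2$, with $N=\bar\Delta$ if $b=0$. For $u=a'+v^\T\bar y$, let $\|u\|^2=\bar\Delta[v]+\bar k(a'^2+|v|^2)$.
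\begin{itemize}
\item[(i)] The matrix $A=-\sigma(F'\bar y\bar y^\T)/Z$ satisfies $-C|b|N\preceq A-\bar\Delta\preceq C|b|N$.
\item[(ii)] $|\sigma(F''u^2)|\leq C\|u\|^2$ and $|\sigma(R'u)|\leq C\bar k^{1/2}\|u\|$.
\item[(iii)] If $|\omega(c)|\leq Le^{L|c|}$, then $|\sigma(\omega^*)|+|\sigma(\omega^*\bar y)|\leq C_L\bar k^{1/2}$.
\item[(iv)] If $-L\pi(c)\leq\omega(c)\leq Le^{L|c|}$, then $\sigma(\omega^*)\leq C_L\bar k$.
\end{itemize}
Here $C_L$ depends only on $L$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to one variable.} Let $\Sigma=(I+bb^\T)^{-1}$ and $h(c)=\mu\{\phi(\ell-c)\}$. Let $y_c$ and $\Sigma-\Delta(c)$ be the mean and covariance of the probability measure proportional to $\phi(\ell-c)\mu$. By (B), $0\preceq\Delta(c)\preceq\Sigma$. Differentiation in $c$ gives
\begin{align*}
(\log h)'(c)=\ell(y_c)-c,\qquad\partial_cy_c=\{\Sigma-\Delta(c)\}b.
\end{align*}
Define $h_0$ and $y^0_c$ in the same way from $\gamma_w$, for which the covariance is exactly $\Sigma$. The functions $\nu=\pi h/Z$ and $\nu_0=\pi h_0/Z_0$ are probability densities on $\R$; call their means $c_1$ and $c_0$. Put
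\begin{align*}
\bar\Delta=\int\Delta\,\nu,\qquad k=\Delta[b],\qquad\zeta(c)=y_c-y_c^0,\qquad\psi=\log(\nu/\nu_0).
\end{align*}
Then $\bar k=\int k\nu$, $0\leq k\leq|b|^2$, and
\begin{align*}
\zeta'=-\Delta b,\qquad\psi'=b^\T\zeta,\qquad\psi''=-k.
\end{align*}
Condition (b) says that $\int y_c\,\nu=\int y_c^0\,\nu_0=z$. Therefore
\begin{align}\label{eq:match}
y_c^0-z=(c-c_0)\Sigma b,\qquad\int\zeta\,\nu=-(c_1-c_0)\Sigma b.
\end{align}
For $u=a'+v^\T\bar y$, let $u_0(c)=a'+(c-c_0)v^\T\Sigma b$. Fubini's theorem gives
\begin{align}
\sigma(\omega^*u)&=Z\int\frac\omega\pi\big\{u_0(\nu-\nu_0)+v^\T\zeta\,\nu\big\},\label{eq:rep1}\\
\sigma(\omega^*u^2)&=Z\int\frac\omega\pi\Big[(u_0^2+\Sigma[v])(\nu-\nu_0)+\big\{2u_0v^\T\zeta+(v^\T\zeta)^2-\Delta[v]\big\}\nu\Big].\label{eq:rep2}
\end{align}

\smallskip\noindent\emph{Step 2: a Hardy inequality.} As $\theta\leq1$, $\pi$ is log-concave. So each of $\nu$ and $\nu_0$ has the form $e^{-V}$ with $1/2\leq V''\leq C$. Also $|V'(0)|\leq C$, because $(\log h)'(0)=\mu\{\ell\phi(\ell)\}/\mu\{\phi(\ell)\}$ and $\mu(|\ell|)\leq C$, and likewise for $h_0$. Hence $\int e^{L|c|}(\nu+\nu_0)\leq C_L$. For $c,x\geq0$ we have $\nu(c+x)\leq\nu(c)\exp\{(C-c/2)x-x^2/4\}$, and so
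\begin{align*}
\int_c^\infty(1+x)^j\nu(x)\,dx\leq C(1+c)^{j-1}\nu(c)\qquad(j=1,2).
\end{align*}
The same holds on the negative half-line. Thus, if $f(0)=0$,
\begin{align}\label{eq:hardy}
\int(1+|c|)^j|f|\,\nu\leq C\int(1+|c|)^{j-1}|f'|\,\nu\quad(j=1,2),\qquad\int f^2\nu\leq C\int f'^2\nu.
\end{align}
The second bound follows from the first applied to $f^2$. Both also hold for $\nu_0$.

\smallskip\noindent\emph{Step 3: the densities.} Let $J=\int(1+|c|)|\psi'|\,\nu$, which is finite. Apply \eqref{eq:hardy} for $\nu_0$ to $f=e^\psi-e^{\psi(0)}$, and use $\int e^\psi\nu_0=1$. This gives
\begin{align*}
|e^{\psi(0)}-1|+\int(1+|c|)^2|\nu-\nu_0|\leq CJ,
\end{align*}
and in particular $|c_1-c_0|\leq CJ$. Applying \eqref{eq:hardy} to $\psi'-\psi'(0)$ and using \eqref{eq:match}, we get
\begin{align*}
J\leq C|\psi'(0)|+C\bar k,\qquad|\psi'(0)|\leq\Big|\int\psi'\nu\Big|+C\bar k\leq C|b|^2J+C\bar k.
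\end{align*}
Since $|b|$ is small, $J+|\psi'(0)|\leq C\bar k$. Concavity of $\psi$ then gives $e^{\psi(c)}\leq(1+C\bar k)e^{C\bar k|c|}\leq1+C\bar ke^{|c|}$. In summary,
\begin{align}\label{eq:tv}
\int(1+|c|)^2|\nu-\nu_0|\leq C\bar k,\qquad\nu-\nu_0\leq C\bar ke^{|c|}\nu_0.
\end{align}

\smallskip\noindent\emph{Step 4: the conditional means.} Since $\Delta\succeq0$, we have $|v^\T\zeta'|^2\leq k\,\Delta[v]$. Apply \eqref{eq:hardy} to $v^\T\{\zeta-\zeta(0)\}$, and bound $v^\T\zeta(0)$ using \eqref{eq:match} and $|c_1-c_0|\leq C\bar k$. This gives $|v^\T\zeta(0)|\leq C(\bar kN[v])^{1/2}$ and
\begin{align}\label{eq:zeta}
\int(1+|c|)|v^\T\zeta|\,\nu\leq C(\bar kN[v])^{1/2},\qquad\int(v^\T\zeta)^2\nu\leq C\min(|b|^2N[v],\,\bar k|v|^2).
\end{align}

\smallskip\noindent\emph{Step 5: conclusion.} For (i), take $\omega=\pi$ and $a'=0$ in \eqref{eq:rep2}. The term containing $\Sigma[v]$ integrates to zero, and $|u_0|\leq C(1+|c|)|b^\T v|$. By \eqref{eq:tv} and \eqref{eq:zeta},
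\begin{align*}
|A[v]-\bar\Delta[v]|\leq C\big\{\bar k(b^\T v)^2+|b^\T v|(\bar kN[v])^{1/2}+|b|^2N[v]\big\}\leq C|b|N[v].
\end{align*}
For (ii), note that $F''=\phi*\pi'$ with $|\pi'|\leq C\pi$, and that $R'=\phi*\{\pi\log(1+e^c)\}$. Insert \eqref{eq:tv} and \eqref{eq:zeta} in \eqref{eq:rep2} and \eqref{eq:rep1}, and use $N[v]\leq\|u\|^2$.

For (iii), we have $|\omega|/\pi\leq C_Le^{C_L|c|}$. By the Cauchy--Schwarz inequality, for any $L'$,
\begin{align*}
\int e^{L'|c|}|\nu-\nu_0|\leq C_{L'}\bar k^{1/2},\qquad\int e^{L'|c|}|v^\T\zeta|\,\nu\leq C_{L'}\bar k^{1/2}|v|,
\end{align*}
and \eqref{eq:rep1} applies. For (iv), use \eqref{eq:rep1} with $u=1$. Bound the negative part of $\omega$ by the first inequality in \eqref{eq:tv}, and the positive part by the second.
\end{proof}

We next let $\mu$ evolve by stochastic localization \citep{eld13}, in its Bayesian form \citep{ela22}. Let $Y\sim\mu$, let $B$ be an independent standard Brownian motion, and observe $x_s=sY+B_s$. The conditional law of $Y$ at time $s$ is
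\begin{align*}
\mu_s(dy)\propto\exp(x_s^\T y-s|y|^2/2)\,\mu(dy).
\end{align*}
It satisfies $d\mu_s(f)=\cov_{\mu_s}(f,y)^\T dW_s$, where $W$ is a Brownian motion in the filtration of $x$. It also has a log-concave density relative to $\mathcal N_d(0,t_sI)$, where $t_s=1/(1+s)$.

We may therefore apply Lemma \ref{lem:model} after dilating $\mu_s$ and $\K$ by $t_s^{-1/2}$. Equivalently, we replace $\gamma_w$ by $\mathcal N_d(w,t_sI)$ throughout. Denote the resulting quantities by $q_{0,s}$, $w_s$, $\theta_s$, $\ell_s$, $m_s$ and $\rho_s$. They are defined while $q_{0,s}<2\delta$, and by the implicit function theorem they are smooth functions of $(s,x_s)$.

\begin{lemma}\label{lem:drift}
If $\eta$ and $\delta$ are sufficiently small absolute constants, then $\rho_s$ has nonnegative It\^o drift whenever $q_{0,s}<2\delta$ and $\theta_s\leq1$.
\end{lemma}

\begin{proof}
Dilation by $t_s^{-1/2}$ turns the process started at time $s$ into a linear time change of the localization of another strongly log-concave measure. It is therefore enough to compute at $s=0$, for arbitrary $\mu$ and $\K$. Write the differential of a process $f$ as $df=\cD f\,ds+\sum_j\dot f_j\,dW_j$. For scalar $f$, let $\dot f$ be the vector with entries $\dot f_j$.

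\smallskip\noindent\emph{Step 1: curvature.} Let $\Gamma$ be the Hessian of $w'\mapsto\gamma_{w'}(m-1_\K)$ at $w$, so that $\Gamma=\gamma_w(F'')bb^\T+\nabla^2q(w)$. By Lemma \ref{lem:q} and $\nabla q(w)=-Z_0b$,
\begin{align*}
\Gamma\succeq\frac{bb^\T}{Cq},\qquad\|\Gamma\|_{\HS}\leq Cq^{1/2}.
\end{align*}
Let $e_j$ be the coordinate vectors, and set
\begin{align*}
\varepsilon_j=\dot w_j-e_j,\qquad\cE=\sum_j\Gamma[\varepsilon_j],\qquad\cG=\tr(\Gamma\bar\Delta).
\end{align*}
Both $\cE$ and $\cG$ are nonnegative. With $\Theta'=\Theta'(\rho)$, \eqref{eq:Theta} and the bounds on $\Gamma$ give
\begin{align}\label{eq:gain}
\bar k\leq Cq\,\cG,\qquad|\Theta'|\,\bar k\leq C\eta\,\cG,\qquad\tr(\Gamma N)\leq2\cG.
\end{align}

\smallskip\noindent\emph{Step 2: a formula for the drift.} By It\^o's formula, $\dot m_j=F'\dot\ell_j+R\dot\theta_j$ and
\begin{align*}
\cD m=F'\cD\ell+R\,\cD\theta+\frac12\sum_j\big(F''\dot\ell_j^2+2R'\dot\ell_j\dot\theta_j+R_2\dot\theta_j^2\big),
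\end{align*}
where $\dot\ell_j$ and $\cD\ell$ are affine functions of $y$. Condition (a) holds at all times. Differentiating it, and using the heat equation and $dt_s/ds=-1$, gives
\begin{align}\label{eq:constraints}
\gamma_w(\dot m_j)=0,\qquad\gamma_w(\dot m_j\,y)=-\Gamma\dot w_j,\qquad2\gamma_w(\cD m)=\sum_j\Gamma[\dot w_j]+\tr\,\Gamma.
\end{align}
Since $\rho_s=\mu_s(m_s)$,
\begin{align*}
\dot\rho_j=\cov_\mu(m,y_j)+\mu(\dot m_j),\qquad\cD\rho=\mu(\cD m)+\sum_j\mu\{\dot m_j\,(y-z_\mu)_j\}.
\end{align*}
By (c), $\dot\theta=\Theta'\dot\rho$ and $\cD\theta=\Theta'\cD\rho+\Theta''|\dot\rho|^2/2$. Substitute $\mu=\sigma+\Lambda\gamma_w$, and use \eqref{eq:orth} and \eqref{eq:constraints}. The terms containing $\Gamma$ combine into $\Lambda\cE$, and we obtain
\begin{align}
\{1-\Theta'\sigma(R)\}\,\dot\rho&=\cov_\mu(m,y),\label{eq:rhodot}\\
2\{1-\Theta'\sigma(R)\}\,\cD\rho&=S_1+S_2+S_3,\label{eq:drift}
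\end{align}
where
\begin{align*}
S_1&=\Lambda\cE+2\sum_j\sigma\{F'\dot\ell_j\,(y-z_\mu)_j\},\\
S_2&=\sum_j\big\{\sigma(F''\dot\ell_j^2)+2\dot\theta_j\,\sigma(R'\dot\ell_j)\big\},\\
S_3&=2\dot\theta^\T\sigma\{R\,(y-z_\mu)\}+|\dot\theta|^2\sigma(R_2)+\Theta''|\dot\rho|^2\sigma(R).
\end{align*}
By \eqref{eq:sizes} and \eqref{eq:taylor}, $|\sigma(R)|\leq C|b|^2$. Hence $|\Theta'\sigma(R)|\leq Cq^{1/2}$, and it suffices to show that $S_1+S_2+S_3\geq0$.

\smallskip\noindent\emph{Step 3: the diffusion coefficients.} We have
\begin{align*}
\cov_\mu(m,y)=\Lambda\gamma_w\{(m-\rho)\bar y\}+\sigma\{(m-\rho)\bar y\}.
\end{align*}
The first term equals $\Lambda\{Z_0-(1-q-\rho)\chi\}b$. The second has norm at most $C\bar k^{1/2}$ by Lemma \ref{lem:sigma}(iii). So \eqref{eq:rhodot} and $\bar k\leq|b|^2$ give
\begin{align}\label{eq:slope}
\dot\rho=\beta_1b+\varsigma,\quad\beta_1\asymp1,\quad|\varsigma|\leq C\bar k^{1/2},\qquad|\dot\rho|\leq C|b|,\qquad|\dot\theta|^2\leq Cq^{-1/2}.
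\end{align}

Write $\dot\ell_j=a_j+v_j^\T\bar y$. Gaussian integration by parts shows that $\gamma_w(F'\bar y\bar y^\T)-Z_0I$ is a bounded multiple of $bb^\T$, and that $\gamma_w(R\bar y)$ is a bounded multiple of $b$. Also $\gamma_w(F'\bar y)=0$. Solving the first two equations of \eqref{eq:constraints} gives
\begin{align}\label{eq:v}
|a_j|\leq C|\dot\theta_j|,\qquad Z_0v_j=-\Gamma\dot w_j+\lambda_jb,\qquad\lambda_j=\chi_1b^\T\Gamma\dot w_j+\chi_2\dot\theta_j,
\end{align}
where $\chi_1$ and $\chi_2$ are bounded and do not depend on $j$.

\smallskip\noindent\emph{Step 4: the term $S_1$.} By \eqref{eq:orth}, $\sigma\{F'\dot\ell_j(y-z_\mu)\}=-ZAv_j$. Therefore
\begin{align*}
S_1/\Lambda=\cE+2\tr(\Gamma A)+2\sum_je_j^\T A\Gamma\varepsilon_j-2\sum_j\lambda_j(Ab)_j.
\end{align*}
Lemma \ref{lem:sigma}(i) and $\|N\|\leq2$ imply $(A-\bar\Delta)^2\preceq C|b|^2N$. Together with $\bar\Delta^2\preceq\bar\Delta$ and \eqref{eq:gain}, this gives
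\begin{align*}
\tr(\Gamma A)\geq(1-C|b|)\cG,\qquad\|\Gamma^{1/2}A\|_{\HS}\leq(1+C|b|)\cG^{1/2}.
\end{align*}
Since $2(\cE\cG)^{1/2}\leq2\cE/3+3\cG/2$, the first three terms of $S_1/\Lambda$ sum to at least
\begin{align*}
\cE/3+\cG/2-C|b|(\cE+\cG).
\end{align*}

For the fourth term, Lemma \ref{lem:sigma}(i) and $N[b]\leq2\bar k$ give $|v^\T Ab|\leq C(\bar kN[v])^{1/2}$ for every $v$. We also have $N[\Gamma b]\leq\Gamma[b]\,\tr(\Gamma N)\leq C\cG$ and $\sum_j(b^\T\Gamma\varepsilon_j)^2\leq\Gamma[b]\,\cE\leq C\cE$. By \eqref{eq:slope}, $|\dot\theta^\T Ab|\leq C|\Theta'|\bar k$. So \eqref{eq:v} and \eqref{eq:gain} give
\begin{align*}
\Big|\sum_j\lambda_j(Ab)_j\Big|\leq C\big\{(\bar k\cG)^{1/2}+(\bar k\cE)^{1/2}+|\Theta'|\bar k\big\}\leq C(q^{1/2}+\eta)(\cE+\cG).
\end{align*}

\smallskip\noindent\emph{Step 5: the term $S_2$.} By Lemma \ref{lem:sigma}(ii), $|S_2|\leq C\sum_j\|\dot\ell_j\|^2+C\bar k|\dot\theta|^2$. By \eqref{eq:v} and $\bar\Delta[b]=\bar k$, it follows that
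\begin{align*}
|S_2|\leq C\Big\{\tr(\Gamma\bar\Delta\Gamma)+\sum_j|\Gamma\varepsilon_j|^2+\bar k\big(\|\Gamma\|_{\HS}^2+|\dot\theta|^2\big)\Big\}\leq Cq^{1/2}(\cE+\cG).
\end{align*}
The last inequality uses $\|\Gamma\|_{\HS}\leq Cq^{1/2}$, \eqref{eq:gain} and \eqref{eq:slope}.

\smallskip\noindent\emph{Step 6: the term $S_3$.} Here the sign of $\Theta'$ matters. We have $R(\ell)=\Pi_1^*$ and $R_2(\ell)=\Pi_2^*$, where
\begin{align*}
\Pi_i(c)=\int_{-\infty}^c\pi(x)\{\log(1+e^x)\}^i\,dx\qquad(i=1,2).
\end{align*}
By Lemma \ref{lem:sigma}(iii), $|\sigma\{R(y-z_\mu)\}|\leq C\bar k^{1/2}$. Also $b^\T(y-z_\mu)=\ell-\ell(z_\mu)$, and integration by parts gives $\ell\,\Pi_1^*=(c\Pi_1-\Pi_1')^*$. So \eqref{eq:slope} yields
\begin{align*}
S_3&=\Theta'\sigma(\Omega^*)+O(|\Theta'|\bar k),\\
\Omega&=2\beta_1\big[\{c-\ell(z_\mu)\}\Pi_1-\Pi_1'\big]-|\Theta'||\dot\rho|^2\,\Pi_2+(\Theta''/\Theta')|\dot\rho|^2\,\Pi_1.
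\end{align*}
The coefficients $|\Theta'||\dot\rho|^2$ and $(\Theta''/\Theta')|\dot\rho|^2$ lie in $[0,Cq^{1/2}]$, and $|\ell(z_\mu)|\leq C$. Moreover $\Pi_2\leq\log(1+e^c)\Pi_1$, and $\Pi_1'\leq C\Pi_1$ because $\log\Pi_1'$ is Lipschitz. Hence $\Omega\geq0$ for $c\geq C$. On the complementary half-line, $|\Omega|\leq C(1+|c|)e^{2c}\leq C\pi$. Everywhere, $\Omega\leq Ce^{C|c|}$. Lemma \ref{lem:sigma}(iv) therefore gives $\sigma(\Omega^*)\leq C\bar k$. As $\Theta'<0$, \eqref{eq:gain} gives $S_3\geq-C\eta\,\cG$.

\smallskip
Combining Steps 4--6, and using $\Lambda\geq1/2$ and $q\leq3\delta$,
\begin{align*}
S_1+S_2+S_3\geq\big\{\tfrac16-C(\eta+\delta^{1/2})\big\}(\cE+\cG).
\end{align*}
This is nonnegative when $\eta$ and $\delta$ are small enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and relation to Royen's theorem}

\begin{proof}
Fix $\eta$ and $\delta$ as in Lemma \ref{lem:drift}, and set $\alpha_0=\delta_0/2$. The boundary of a convex set is Lebesgue null, so we may assume that $\K$ is closed and $\K\neq\R^d$. Apply Lemma \ref{lem:model} to $\mu$. Since $z_\mu=0$, we have $q_0=1-\gamma(\K)\leq\alpha_0$. Hence $1-\rho\leq\delta_0$, and
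\begin{align*}
\theta\leq-3/2+\eta\log2\leq-1.
\end{align*}
We show that $\mu(\K)\geq\mu(m)\geq\gamma(m)\geq\gamma(\K)$.

\medskip\noindent\emph{Step 1: $\mu(\K)\geq\mu(m)$.} Let $T$ be the first time at which $\theta_s=1$. While $\theta_s\leq1$, we have $1-\rho_s\leq\delta$ and hence $q_{0,s}\leq3\delta/2$. So the construction is defined up to and including time $T$. By Lemma \ref{lem:drift}, and because $0<\rho_s<1$, the process $\rho_{s\wedge T}$ is a submartingale.

Suppose $T<\infty$, and work at time $T$ in the dilated coordinates. Write $\mu_T=g\gamma_w$ with $g$ log-concave, and let $p=\gamma_w(\K)$. As $\theta=1$, we have $F'=F$, and $m$ is the exponential of an affine function. Conditions (a) and (b) then say that $m\gamma_w=p\gamma_z$, that $\gamma_z(1_\K/m)=1$, and that the log-concave functions $1_\K/m$ and $g$ are both centered under $\gamma_z$. By (A),
\begin{align*}
\mu_T(\K)=p\,\gamma_z\{(1_\K/m)\,g\}\geq p\,\gamma_z(g)=\mu_T(m)=\rho_T.
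\end{align*}

As $s\to\infty$, $z_{\mu_s}\to Y$ almost surely and $t_s\to0$. If $Y\notin\K$, then $q_{0,s}\to1$. So $Y\in\K$ almost surely on $\{T=\infty\}$. Letting $s\to\infty$ in
\begin{align*}
\rho_0\leq E\{\mu_T(\K);\,T\leq s\}+\pr(T>s)
\end{align*}
gives $\rho_0\leq\pr(Y\in\K,\,T<\infty)+\pr(T=\infty)=\mu(\K)$.

\medskip\noindent\emph{Step 2: $\mu(m)\geq\gamma(m)$.} We return to time zero. If $b=0$ then $m$ is constant, so suppose $b\neq0$. Let $a_0=\ell(0)$. Since $F(a_0)=1+O(q)$ and $F(0)\leq F_{-1}(0)=7/8$, we have $a_0>0$.

Now $\pi=\pi_{-1}\cdot(1+e^c)^{\theta+1}$. The first factor is even and unimodal, and the second is nonincreasing because $\theta\leq-1$. Hence $\pi(a_0+c)\leq\pi(a_0-c)$ for $c\geq0$. For $x\geq0$ it follows that
\begin{align*}
F'(a_0+x)-F'(a_0-x)=\int_0^\infty\{\pi(a_0+c)-\pi(a_0-c)\}\{\phi(x-c)-\phi(x+c)\}\,dc\leq0.
\end{align*}
Thus $\tilde F(x)=\{F(a_0+x)+F(a_0-x)\}/2$ is nonincreasing in $|x|$.

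Let $S\sim\mathcal N(0,|b|^2)$. By the theorem of \citet{pre73}, the law of $b^\T y$ under $\mu$ has an even log-concave density $g_1$ relative to the law of $S$. So $g_1$ is also nonincreasing in $|x|$, and Chebyshev's association inequality gives
\begin{align*}
\mu(m)=E\{g_1(S)\tilde F(S)\}\geq E\{\tilde F(S)\}=\gamma(m).
\end{align*}

\medskip\noindent\emph{Step 3: $\gamma(m)\geq\gamma(\K)$.} Let $x=Z_0b^\T w$, so that $|x|\leq Cq^{3/2}$. By (a) and Taylor's theorem,
\begin{align*}
\gamma(m)\geq1-q-x-Cx^2.
\end{align*}
By Lemma \ref{lem:q}, $q^{1/2}$ is convex on the segment from $w$ to $0$. Hence $q(0)^{1/2}\geq q^{1/2}+x/(2q^{1/2})\geq0$, and
\begin{align*}
\gamma(\K)\leq1-q-x-x^2/(4q).
\end{align*}
Since $q$ is small, $\gamma(m)\geq\gamma(\K)$.
\end{proof}

\begin{remark}
If $\K$ is symmetric, or merely has Gaussian barycenter zero, then $w=b=0$ and $m$ is the constant $\gamma(\K)$. Step 1 is then the centered correlation inequality. That inequality is an input to our argument, and we do not give a new proof of it. The symmetry of $\mu$ is not used in Step 1.
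\end{remark}

\subsection{Proof of Corollary \ref{cor:gci}}
\begin{proof}
If $\gamma(\cL)>0$, apply Theorem \ref{thm:main} to $\mu=\gamma(\,\cdot\mid\cL)$ to obtain \eqref{eq:gci}. If $\gamma(\cL)=0$ there is nothing to prove.

For the second statement, \citet[Corollary 2.2]{fog26} gives $\pr(X\in\K)\geq\pr(Y\in\K)$ for closed convex $\K$ with $\pr(Y\in\K)\geq1/2$. As $1-\alpha_0>1/2$, this extends to our $\K$ by approximation from within by compact convex sets. Write $(X,D)=(M_1G,M_2G)$ with $G$ standard Gaussian. The set $\{g:M_1g\in\K\}$ is convex with standard Gaussian measure at least $1-\alpha_0$, and $\{g:M_2g\in\cL\}$ is symmetric and convex. Applying \eqref{eq:gci} to these sets gives the first inequality in \eqref{eq:chain}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:tail}}
\begin{proof}
Apply Corollary \ref{cor:gci} to the convex set $\{x:f(x)<a\}$ and take complements.
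\end{proof}

\section{Illustration and conservative statistical inference}
\subsection{Max statistics, and a bound at conventional levels}

Let $(X,D)$ be any mean-zero Gaussian vector, and suppose that each covariate imbalance must meet its own tolerance $r_j>0$. Corollary \ref{cor:tail} gives
\begin{align*}
\pr\Big(\max_iX_i\geq a\ \Big|\ |D_j|\leq r_j\text{ for all }j\Big)\leq\pr\Big(\max_iX_i\geq a\Big)
\end{align*}
whenever the right side is at most $\alpha_0$. The threshold is the same for all numbers of outcomes and covariates, all tolerances and all covariance matrices. Royen's theorem gives the corresponding statement only for $\max_i|X_i|$.

Because $\alpha_0$ is small, we also record what can be said at larger levels. The following bound is a direct consequence of the inequality of \citet{nak25}, and is proved in Appendix \ref{app:explicit}.

\begin{proposition}\label{prop:explicit}
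Let $\mu$ be symmetric and strongly log-concave, and let $\K$ be convex with $\gamma(\K)\geq1-\alpha>1/2$. Then $\mu(\K)\geq1-\alpha^*$, where
\begin{align*}
\alpha^*=1-\inf_{s\geq0}e^{s^2/2}\,\Phi\{\Phi^{-1}(1-\alpha)-s\}.
\end{align*}
\end{proposition}

For $\alpha=0.10$, $0.05$ and $0.01$, the values of $\alpha^*$ are about $0.125$, $0.057$ and $0.0104$. One has $\alpha^*>\alpha$ at every level. Theorem \ref{thm:main} removes the excess when $\alpha\leq\alpha_0$.

\subsection{One-sided inference after rerandomization}

Let $\hat\tau$ estimate a vector of treatment effects with null value $\tau_0$. The next result concerns a test that ignores the rerandomization and takes its critical value from a Gaussian law with conservative covariance.

\begin{proposition}\label{prop:inference}
Let $X$, $D$, $\cL$ and $Y$ be as in Corollary \ref{cor:gci}. Suppose that, under the rerandomized design, $n^{1/2}(\hat\tau-\tau_0)$ converges in distribution to the law of $X$ given $D\in\cL$. Let $f$ be continuous and quasiconvex, and let $T_n=f\{n^{1/2}(\hat\tau-\tau_0)\}$. Suppose that $\hat c$ converges in probability to a constant $c$ with $\pr\{f(Y)\geq c\}\leq\alpha<1/2$. Then $\limsup_n\pr(T_n\geq\hat c)$ is at most $\alpha^*$, and is at most $\alpha$ if $\alpha\leq\alpha_0$.
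\end{proposition}

\begin{proof}
By the continuous mapping, Slutsky and portmanteau theorems, the upper limit is at most $\pr\{f(X)\geq c\mid D\in\cL\}$. For $\alpha\leq\alpha_0$, apply Corollary \ref{cor:tail}. For general $\alpha$, repeat the proofs of Corollaries \ref{cor:gci} and \ref{cor:tail} with Proposition \ref{prop:explicit} in place of Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Counterexamples under weaker conditions}\label{app:examples}

In dimension one, let $\K=(-\infty,-a]$ and $\cL=[-a,a]$ with $a>0$. Then $\gamma(\K\cap\cL)=0$, while $\gamma(\K)$ can be arbitrarily close to $1/2$. So Theorem \ref{thm:main} fails for every $\alpha_0>1/2$.

Next fix any $a$, and let $\K=(-\infty,a]$. Let $\mu$ be $\mathcal N(\kappa,1)$ conditioned on $(-\infty,\kappa+r]$, where $\kappa=\phi(r)/\Phi(r)$. This measure is strongly log-concave and has mean zero. As $r\to\infty$, $1-\Phi(r)=o(\kappa)$, and so
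\begin{align*}
\mu(\K)=\Phi(a-\kappa)/\Phi(r)=\Phi(a)-\kappa\phi(a)+o(\kappa)<\gamma(\K).
\end{align*}
Hence no positive $\alpha_0$ works if $\mu$ is only assumed to have mean zero.

\section{Proof of Proposition \ref{prop:explicit}}\label{app:explicit}
\begin{proof}
Write $\mu=g\gamma$. Let $L_1(v)=\log\gamma(1_\K e^{v^\T y})$ and $L_2(v)=\log\mu(e^{v^\T y})$, with convex conjugates $L_1^\star$ and $L_2^\star$. By (B), both $L_i(v)$ are at most $|v|^2/2$. Hence
\begin{align*}
Q(z)=L_1^\star(z)+L_2^\star(z)-|z|^2/2\geq|z|^2/2,
\end{align*}
and $Q$ attains its minimum at some $z$. The origin is interior to $\K$ and to the support of $\mu$, and hence to the domains of both $L_i^\star$. The sum rule for subdifferentials gives $v_1,v_2$ with $v_1+v_2=z$ and $\nabla L_i(v_i)=z$.

The functions $1_\K e^{(v_1-z)^\T y}$ and $g\,e^{(v_2-z)^\T y}$ are then log-concave and centered under $\gamma_z$. By (A),
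\begin{align*}
\log\mu(\K)\geq L_1(v_1)+L_2(v_2)-|z|^2/2=-Q(z)\geq-Q(0)=\inf_vL_1(v),
\end{align*}
where the last equality uses $L_2^\star(0)=0$. Finally, the Neyman--Pearson lemma gives
\begin{align*}
e^{L_1(v)}=e^{|v|^2/2}\gamma_v(\K)\geq e^{|v|^2/2}\,\Phi\{\Phi^{-1}(1-\alpha)-|v|\}.
\end{align*}
\end{proof}

\begin{thebibliography}{99}
\bibitem[Ammari(2026)]{amm26} Ammari, B. (2026). Sharp Gaussian Brunn--Minkowski inequalities. arXiv:2611.22749.
\bibitem[Anderson(1955)]{and55} Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.
\bibitem[Borell(2003)]{bor03} Borell, C. (2003). The Ehrhard inequality. \emph{C. R. Math. Acad. Sci. Paris} 337, 663--666.
\bibitem[Brascamp and Lieb(1976)]{bra76} Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22, 366--389.
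\bibitem[Cohen and Fogarty(2022)]{coh22} Cohen, P. L. and Fogarty, C. B. (2022). Gaussian prepivoting for finite population causal inference. \emph{J. R. Stat. Soc. B} 84, 295--320.
\bibitem[Cordero-Erausquin(2002)]{cor02} Cordero-Erausquin, D. (2002). Some applications of mass transport to Gaussian-type inequalities. \emph{Arch. Ration. Mech. Anal.} 161, 257--269.
\bibitem[Ehrhard(1983)]{ehr83} Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53, 281--301.
\bibitem[El Alaoui and Montanari(2022)]{ela22} El Alaoui, A. and Montanari, A. (2022). An information-theoretic view of stochastic localization. \emph{IEEE Trans. Inform. Theory} 68, 7423--7426.
\bibitem[Eldan(2013)]{eld13} Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23, 532--569.
\bibitem[Fogarty(2026)]{fog26} Fogarty, C. B. (2026). Gaussian comparison above the median. arXiv:2607.06874.
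\bibitem[Harg\'e(2004)]{har04} Harg\'e, G. (2004). A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. \emph{Probab. Theory Related Fields} 130, 415--440.
\bibitem[Khatri(1967)]{kha67} Khatri, C. G. (1967). On certain inequalities for normal distributions and their applications to simultaneous confidence bounds. \emph{Ann. Math. Statist.} 38, 1853--1867.
\bibitem[Li et~al.(2018)]{li18} Li, X., Ding, P. and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment--control experiments. \emph{Proc. Natl. Acad. Sci. USA} 115, 9157--9162.
\bibitem[Lim and Luo(2010)]{lim10} Lim, A. P. C. and Luo, D. (2010). A note on Gaussian correlation inequalities for nonsymmetric sets. arXiv:1011.4166.
\bibitem[Milman(2025)]{mil25} Milman, E. (2025). Gaussian correlation via inverse Brascamp--Lieb. arXiv:2501.11018.
\bibitem[Milman et~al.(2026)]{mnt26} Milman, E., Nakamura, S. and Tsuji, H. (2026). The Gaussian conjugate Rogers--Shephard inequality. arXiv:2602.07981.
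\bibitem[Morgan and Rubin(2012)]{mor12} Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. \emph{Ann. Statist.} 40, 1263--1282.
\bibitem[Nakamura and Tsuji(2025)]{nak25} Nakamura, S. and Tsuji, H. (2025). The Gaussian correlation inequality for centered convex sets and the case of equality. arXiv:2504.04337.
\bibitem[Pr\'ekopa(1973)]{pre73} Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 335--343.
\bibitem[Royen(2014)]{roy14} Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48, 139--145.
\bibitem[\v{S}id\'ak(1967)]{sid67} \v{S}id\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62, 626--633.
\bibitem[Szarek and Werner(1999)]{sza99} Szarek, S. J. and Werner, E. (1999). A nonsymmetric correlation inequality for Gaussian measure. \emph{J. Multivariate Anal.} 68, 193--211.
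\end{thebibliography}
\end{document}
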